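\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
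\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\begin{document}
\title{Anomalies and exact quantization of coisotropic constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantization of a coisotropic submanifold, carried out order by order in $\hbar$, meets an infinite sequence of obstructions in the second cohomology of its Lie algebroid. We determine which of these anomalies survive outside perturbation theory. Our setting is a compact coisotropic submanifold of a closed prequantized symplectic manifold, cut out by constraints that close on an exponential solvable Lie algebra and act essentially freely. We prove that the quantum constraints can be corrected by $o(\hbar)$ to the generators of a genuine unitary representation if and only if the first anomaly and a Riemann--Roch number of the submanifold vanish. There are no other obstructions. The second condition is automatic in odd codimension and for zero levels of globally defined moment maps. The proof integrates the constraints to an asymptotic representation of the gauge group, computes its trace and its index, and applies a uniqueness theorem for maps out of nuclear $C^*$-algebras. We give two systems with the same nonzero formal anomaly, of which exactly one has an exact quantization.
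\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dirac's method for quantizing a system with gauge symmetry \cite{Dirac} begins with a consistency requirement. The classical constraints are closed under the Poisson bracket, and the operators that replace them must be closed under the commutator. The correspondence principle guarantees this only to leading order in $\hbar$. An error that cannot be removed is called an \emph{anomaly}.

Deformation quantization turns this requirement into a cohomological problem. The constraints cut out a coisotropic submanifold $N$, whose conormal bundle $B$ is a Lie algebroid. Cattaneo and Felder \cite{CF} quantize the cochains of $B$ as a curved $A_\infty$-algebra, and Ait Mohamed and Mayrand \cite{AM} extend this construction to regular $1$-shifted coisotropics, for which they also prove an integration theorem. In both works, removing the curvature means overcoming one obstruction in $H^2(B)$ at each order in $\hbar$, and this is done under the hypothesis $H^2(B)=0$. Related obstructions were found by Bordemann \cite{Bordemann} for coisotropic submanifolds of symplectic manifolds, and by Garay and van Straten \cite{GvS} for integrable systems. For proper actions, invariant star products avoid the problem \cite{BHW}.

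For gauge groups that do not act properly, this leaves the basic cases undecided. Suppose that $N$ is compact, lies in a symplectic manifold, and is cut out by constraints closing on a Lie algebra $\g$. Then $B=\g\ltimes N$, and averaging over $N$ shows that $H^2(B)$ contains $H^2(\g)$. This is nonzero for every nilpotent Lie algebra of dimension at least two \cite{Dix55}. Moreover, a nonzero obstruction only rules out corrections given by power series in $\hbar$, whereas Dirac's requirement concerns operators. We are led to three questions:
\begin{enumerate}
\item When can the quantum constraints be corrected so that they close exactly?
\item Do all of the formal anomalies obstruct such a correction?
\item Can the true obstructions be computed from the geometry of $N$?
\end{enumerate}
We answer these questions for essentially free actions of exponential solvable groups.

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$, let $L$ be a Hermitian line bundle with curvature $-i\omega$, and let $E$ be an auxiliary Hermitian line bundle. Berezin--Toeplitz quantization with $\hbar=1/k$ associates with $L^k\otimes E$ a finite-dimensional Hilbert space $H_k$ and operators $T_k(u)$ for $u\in C^\infty(M)$; see \S\ref{sec:toeplitz}. Let $\g$ be a Lie algebra of dimension $d\geq1$, with simply connected group $G$. We assume throughout that $\g$ is \defn{exponential}, meaning that $\exp\colon\g\to G$ is a diffeomorphism. Such Lie algebras are solvable, and they include all nilpotent Lie algebras and all Lie algebras of real triangular matrices.

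\begin{definition}
A \defn{constraint system} is a nonempty closed submanifold $N\subset M$ together with a smooth map $f\colon M\to\g^*$ which, on some neighbourhood $O$ of $N$, is a submersion with zero set $N$ and satisfies
\[
\{f_X,f_Y\}=f_{[X,Y]},\qquad X,Y\in\g.
\]
The group $G$ then acts locally freely on $N$. The system is \defn{essentially free} if almost every point of $N$ has trivial stabilizer. \defn{Quantum constraints} are self-adjoint Toeplitz operators $F_X$, linear in $X$, with principal symbols $f_X$.
\end{definition}

The operator $ik[F_X,F_Y]-F_{[X,Y]}$ measures the failure of Dirac's requirement. On $O$, its symbol has the form
\begin{equation}\label{eq:anomalies}
k^{-1}r_1(X,Y)+k^{-2}r_2(X,Y)+\cdots.
\end{equation}
By the Jacobi identity, the first nonzero $r_j$ restricts to a $2$-cocycle of $B$. We call $r_1|_N$ the \defn{first anomaly}. It can often be removed in a standard way. For instance, if $M$ is K\"ahler and $E$ is a half-form bundle, then the $F_X$ can be chosen with $r_1=0$ \cite{Charles}.

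To say what it means to close the constraints exactly, we integrate them. Set
\begin{equation}\label{eq:q}
U_k(e^X):=e^{ikF_X},\qquad q_k(a):=\int_G a(g)\,U_k(g)\,T_k(\chi)\,dg,\qquad a\in C_c^\infty(G).
\end{equation}
Here $0\leq\chi\leq1$ is a cutoff which equals $1$ near $N$ and is supported sufficiently close to $N$, in terms of $\supp a$. Its choice affects $q_k(a)$ only by $O(k^{-1})$ in operator norm.

\begin{definition}
An \defn{exact quantization} of the constraints $F_X$ is a sequence of continuous unitary representations $\rho_k$ of $G$, on closed subspaces of $H_k\oplus\ell^2$, such that for every $a\in C_c^\infty(G)$ the operators $\rho_k(a)$ are compact and
\[
\lim_{k\to\infty}\|\rho_k(a)-q_k(a)\|=0.
\]
Both operators are extended by zero to $H_k\oplus\ell^2$.
\end{definition}

For $G=\R$ and $N=f^{-1}(0)$, this says that the generator of $\rho_k$ is asymptotic to $kF$ in the norm resolvent sense. Thus the constraints may be changed by $o(\hbar)$ on the states where they have size $O(\hbar)$. The summand $\ell^2$ is needed because the finite-dimensional unitary representations of $G$ are sums of characters.

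Define the \defn{index} of the constraint system to be the polynomial
\[
I_N(k):=\int_N\ch(L^k\otimes E)\Td(M),
\]
where $N$ is cooriented by $f$ and an orientation of $\g^*$. Our main result is the following.

\begin{introtheorem}\label{thm:main}
Quantum constraints for an essentially free constraint system have an exact quantization if and only if
\[
r_1|_N=0\qquad\text{and}\qquad I_N=0.
\]
\end{introtheorem}

The higher terms of \eqref{eq:anomalies} therefore matter only through one topological invariant. This invariant vanishes if $d$ is odd or if $N$ is rationally null-homologous. In these cases the first anomaly is the only one. Example \ref{ex:main} gives two systems with $r_1=0$ and the same nonzero constant $r_2(X_1,X_2)$. Neither can be closed by adding terms of order $\hbar^2,\hbar^3,\dots$ to the symbols. The first has no exact quantization, and the second has one.

For commuting Hamiltonians, the theorem becomes a statement about matrices.

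\begin{introtheorem}\label{thm:commuting}
Let $f_1,\dots,f_d$ be Poisson commuting functions on $M$. Suppose that $N=f^{-1}(0)$ is a nonempty regular level on which their joint flow is essentially free. Let $F_1,\dots,F_d$ be quantum constraints with $r_1|_N=0$. Then there are commuting self-adjoint operators $F_1',\dots,F_d'$ on $H_k$ with the following property. For each $R>0$, their joint spectral projection $\Pi_{k,R}$ for the ball of radius $R/k$ satisfies
\[
\|(F_j-F_j')\,\Pi_{k,R}\|=o(k^{-1}),\qquad
\rank\Pi_{k,R}\sim\Big(\frac{k}{2\pi}\Big)^n\vol\{|f|\leq R/k\}.
\]
\end{introtheorem}

Both theorems rest on the computation of two invariants of $q_k$. Normalize Haar measure to agree at the identity with a Lebesgue measure $dX$ on $\g$. Dividing $\omega^n/n!$ by the dual measure on $\g^*$ gives a measure on $N$, which we write as $v\,\nu$ with $v>0$ and $\nu$ a probability measure. Set
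\[
d_k:=v\,(k/2\pi)^{n-d}.
\]

\begin{introtheorem}\label{thm:invariants}
Suppose that the constraint system is essentially free and that $r_1|_N=0$. Then $(q_k)$ is an asymptotic representation of the convolution algebra $C_c^\infty(G)$, and:
\begin{enumerate}
\item for all $a,b\in C_c^\infty(G)$,
\begin{equation}\label{eq:weyl}
\Tr\big(q_k(b)^*q_k(b)\big)=O(d_k),\qquad
d_k^{-1}\Tr\big(q_k(b)^*q_k(a)q_k(b)\big)\longrightarrow(b^**a*b)(e);
\end{equation}
\item if $d$ is even, $(q_k)$ sends a generator of $K_0(C^*(G))\cong\Z$ to the sequence $(I_N(k))$.
\end{enumerate}
\end{introtheorem}

The first part says that the states near $N$ are distributed according to the Plancherel measure of $G$. It is a Weyl law in the tradition of Duistermaat and Guillemin \cite{DG}, with essential freeness in the role of their aperiodicity hypothesis. When $I_N=0$, we construct genuine representations with the same two invariants. We then conjugate them onto $q_k$ using a uniqueness theorem of Hua and White \cite{HW}, which extends Lin's results for commutative algebras \cite{Lin}.

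Several ideas used here come from the study of almost commuting matrices. Voiculescu \cite{Voi} found almost commuting unitaries that are far from commuting ones, and Loring \cite{Loring} showed that a $K$-theory class is the only obstruction in the two-dimensional case. For $d=2$ and $r_1=0$ on all of $M$, the theorem of Kachkovskiy and Safarov \cite{KS} gives commuting operators within $O(k^{-3/2})$ of $F_1,F_2$, which is stronger than the estimate in Theorem \ref{thm:commuting}. Their theorem has no analogue for three matrices. For discrete groups, $K$-theoretic obstructions and uniqueness theorems have been applied to stability questions by Dadarlat \cite{Dad} and Willett \cite{Wil}. Quantization was studied as a source of asymptotic representations by Charles and Polterovich \cite{CP}, and Ioos, Kazhdan and Polterovich \cite{IKP} corrected such representations in the case of $\mathfrak{su}(2)$.

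Our method has limits. It gives no rate of convergence, and it does not apply to non-solvable gauge algebras or to constraints with nonconstant structure functions. We also work directly with the defect \eqref{eq:anomalies}, and do not compare it with the $A_\infty$-curvature of \cite{CF,AM}.

\subsection*{Organization of the paper}
Section \ref{sec:integration} shows that $q_k$ is asymptotically multiplicative when the first anomaly vanishes. Section \ref{sec:weyl} proves the Weyl law and deduces that this vanishing is necessary. Section \ref{sec:index} computes the index and shows that it obstructs exact quantization. Section \ref{sec:exact} constructs exact quantizations, completes the proofs of Theorems \ref{thm:main} and \ref{thm:commuting}, and gives examples.

\section{Integration of the quantum constraints}\label{sec:integration}

The operators $U_k(g)$ do not satisfy the group law. Here we compute their defect near $N$ and show that, after integration over $G$, only its restriction to $N$ matters.

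\subsection{Preliminaries on Toeplitz operators}\label{sec:toeplitz}

Fix a compatible almost complex structure on $M$ and a Hermitian connection on $E$. Let $H_k$ be the kernel of the spin$^c$ Dirac operator $D_k$ twisted by $L^k\otimes E$, and let $T_k(u)$ be the compression to $H_k$ of multiplication by $u$. We often omit the subscript $k$. Error terms refer to the operator norm, and $\|\cdot\|_2$ denotes the Hilbert--Schmidt norm. We use the following results of Ma and Marinescu \cite{MM02,MM08}.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item We have $\|T(u)\|\leq\sup|u|$, with equality in the limit. There is an asymptotic expansion $T(u)T(w)\sim\sum_{j\geq0}k^{-j}T(C_j(u,w))$, where the $C_j$ are bidifferential operators and $C_0(u,w)=uw$. Moreover, $ik[T(u),T(w)]=T(\{u,w\})+O(k^{-1})$, which fixes our sign for the Poisson bracket.
\item We have $(2\pi/k)^n\Tr T(u)\to\int_M u\,\omega^n/n!$.
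\item Replace $E$ by any Hermitian vector bundle $E'$ with connection. There is $c>0$ such that, for large $k$, the nonzero spectrum of $D_k^2$ lies in $[ck,\infty)$ and $\dim\ker D_k=\int_M\ch(L^k\otimes E')\Td(M)$.
\end{enumerate}
By the uniform boundedness principle, each remainder in (T1) is controlled by finitely many derivatives of $u$ and $w$.

A \defn{Toeplitz operator} is a sequence $S\sim\sum_{j\geq0}k^{-j}T(u_j)$. Its \defn{symbol} is $\sum k^{-j}u_j$, its \defn{principal symbol} is $u_0$, and it is \defn{supported} in a closed set if all the $u_j$ are. A family of Toeplitz operators is \defn{bounded} if each $u_j$ stays bounded in $C^\infty(M)$ and the remainder estimates are uniform.

Let $F$ be a self-adjoint Toeplitz operator with principal symbol $h$. Egorov's theorem states that $e^{itkF}Se^{-itkF}$ is a Toeplitz operator with principal symbol $e^{t\{h,\cdot\}}u_0$. It is proved by solving the Heisenberg equation for the symbol order by order, using (T1), and estimating the error by Duhamel's formula. The equations for the symbol are transport equations along the flow of $h$. Hence supports are carried along by this flow, and so is the leading term of the symbol on any open set. Bounded families stay bounded, and smooth dependence of symbols on parameters is preserved. Duhamel's formula also gives
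\begin{equation}\label{eq:exp}
e^{iF}=T(e^{ih})+O(k^{-1}).
\end{equation}

\subsection{The defect of the group law}

Fix a constraint system and quantum constraints. For $g=e^X$, let $\varphi_g$ be the time-one map of the Hamiltonian flow of $f_X$, with the sign for which
\[
U(g)^{-1}T(u)U(g)=T(u\circ\varphi_g)+O(k^{-1}).
\]
Throughout, group elements range over a compact subset of $G$, estimates are uniform on this subset, and ``near $N$'' means on a neighbourhood of $N$ that may depend on it. Since $N$ is compact and invariant and $G$ is simply connected, we have $\varphi_g\varphi_h=\varphi_{gh}$ near $N$.

The action of $g$ multiplies $\nu$ by $(\det\operatorname{Ad}_g)^{\pm1}$. Since $\nu$ is finite, $G$ is unimodular and $\nu$ is invariant. If the system is essentially free, then $n>d$, so that $d_k\to\infty$. Indeed, for $n=d$ the orbits would be compact, and no stabilizer would be trivial.

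We regard elements of $\g$ as left-invariant vector fields on $G$, and fix a basis $Y_1,\dots,Y_d$.

\begin{lemma}\label{lem:defect}\
\begin{enumerate}
\item For $Y\in\g$ we have $(YU)(g)=ik\,U(g)\widetilde F_Y(g)$, where $\widetilde F_Y(g)$ is a self-adjoint Toeplitz operator. Near $N$, the symbol of $\widetilde F_Y(g)-F_Y$ is $k^{-1}\sigma(g,Y)+O(k^{-2})$. If $r_1|_N=0$, then $\sigma(g,Y)|_N=0$.
\item There are functions $c(g,h)$ of modulus one, defined near $N$ and smooth in $(g,h)$, such that $c(e,e)=1$ and
\[
U(g)U(h)T(u)=U(gh)\,T\big(c(g,h)u\big)+O(k^{-1})
\]
for $u$ supported near $N$. We have $c(g,h)|_N=1$ for all $g,h$ if and only if $r_1|_N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=e^X$ and $ge^{tY}=e^{X+tZ+O(t^2)}$, so that $Y=\int_0^1e^{-s\ad X}Z\,ds$. Differentiating the exponential gives the formula with
\[
\widetilde F_Y(g)=\int_0^1e^{-iskF_X}F_Z\,e^{iskF_X}\,ds.
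\]
Set $\mathcal R(X,Z):=ik[F_X,F_Z]-F_{[X,Z]}$. Then
\[
e^{-iskF_X}F_Z\,e^{iskF_X}-F_{e^{-s\ad X}Z}
=-\int_0^se^{-itkF_X}\,\mathcal R\big(X,e^{-(s-t)\ad X}Z\big)\,e^{itkF_X}\,dt.
\]
The claims follow from Egorov's theorem and \eqref{eq:anomalies}. This formula also shows that
\begin{equation}\label{eq:sigma}
\sigma(e^X,Y)=-\tfrac12r_1(X,Y)+O(|X|^2|Y|).
\end{equation}

(2) Write $h=e^Y$ and set $W(t):=U(e^{tY})U(ge^{tY})^{-1}U(g)$. By (1), $W'=-iS(t)W$, where
\[
S(t)=k\,e^{itkF_Y}\big(\widetilde F_Y(ge^{tY})-F_Y\big)e^{-itkF_Y}.
\]
For $w$ supported near $N$, we have $S(t)T(w)=T(s_tw)+O(k^{-1})$ with the real function $s_t=\sigma(ge^{tY},Y)\circ\varphi_{e^{tY}}^{-1}$. Put $c_t:=\exp(-i\int_0^ts_{t'}\,dt')$. The derivative of $W(t)^{-1}T(c_tw)$ is $O(k^{-1})$, so
\[
W(1)T(w)=T(c_1w)+O(k^{-1}).
\]
Since $U(gh)^{-1}U(g)U(h)=U(h)^{-1}W(1)U(h)$, we may take $c(g,h)=c_1\circ\varphi_h$. If $r_1|_N=0$, then $c|_N=1$ by (1). The converse holds because \eqref{eq:sigma} gives
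\[
c(e^{tX},e^{tY})=1+\tfrac i2t^2r_1(X,Y)+O(t^3).\qedhere
\]
\end{proof}

\subsection{Localization on the constraint submanifold}

Away from $N$, the operators $U(g)$ oscillate rapidly in $g$. The next lemma exploits this.

\begin{lemma}\label{lem:local}
Let $u\in C_c^\infty(G\times M)$ be such that each $u(g)$ is supported near $N$ and vanishes on $N$. Then
\[
\Big\|\int_GU(g)T(u(g))\,dg\Big\|\leq\frac Ck\int_G\Big(\|u(g)\|_{C^l}+\sum_j\|(Y_ju)(g)\|_{C^l}\Big)dg,
\]
where $C$ and $l$ depend only on a compact subset of $G$ outside which $u$ vanishes.
\end{lemma}

\begin{proof}
By Hadamard's lemma, $u=\sum_jf_{Y_j}u_j$, with $u_j(g)$ supported near $N$ and depending linearly and continuously on $u(g)$. The principal symbol of $\widetilde F_{Y_j}(g)$ is $f_{Y_j}$ near $N$. Hence
\[
U(g)T(u(g))=\frac1{ik}\sum_j(Y_jU)(g)\,T(u_j(g))+O\big(k^{-1}\|u(g)\|_{C^l}\big).
\]
Now integrate by parts on $G$.
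\end{proof}

For $a\in C_c^\infty(G)$, write $a^*(g)=\overline{a(g^{-1})}$ and $\|a\|':=\|a\|_{L^1}+\sum_j\|Y_ja\|_{L^1}$.

\begin{proposition}\label{prop:mult}
Let $a,b\in C_c^\infty(G)$ be supported in a fixed compact set.
\begin{enumerate}
\item Up to $O(\|a\|'/k)$, the operator $q(a)$ is independent of the cutoff, $q(a)^*=q(a^*)$, and $T(\chi')q(a)=q(a)$ for any function $\chi'$ equal to $1$ near $N$.
\item If $r_1|_N=0$, then
\[
q(a)q(b)=q(a*b)+O\big(\|a\|'\|b\|_{L^1}/k\big),\qquad
q(a)\,ikF_Y=-q(Ya)+O(k^{-1}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Independence of the cutoff is immediate from Lemma \ref{lem:local}. For the rest of (1), move all Toeplitz factors to the right of $U(g)$ by Egorov's theorem, use $U(g)^*=U(g^{-1})$, and apply the lemma again.

By Lemma \ref{lem:defect}(2), the difference $q(a)q(b)-q(a*b)$ equals $\int U(g)T(u(g))\,dg$ up to $O(\|a\|_{L^1}\|b\|_{L^1}/k)$, where
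\[
u(g)=\int_Ga(gh^{-1})\,b(h)\,\big(c(gh^{-1},h)\,(\chi\circ\varphi_h)-1\big)\chi\,dh.
\]
This vanishes on $N$, so Lemma \ref{lem:local} gives the first identity in (2). For the second, Lemma \ref{lem:defect}(1) gives
\[
U(g)T(\chi)\,ikF_Y=(YU)(g)T(\chi)-U(g)\,T\big(i\sigma(g,Y)\chi+\{f_Y,\chi\}\big)+O(k^{-1}).
\]
Multiply by $a(g)$ and integrate. The second term is $O(k^{-1})$ by Lemma \ref{lem:local}.
\end{proof}

\section{The Weyl law}\label{sec:weyl}

From now on the constraint system is essentially free. We compute traces of products of the operators $q_k(a)$. We do not yet assume that $r_1|_N=0$, since the computation will show that this condition is necessary.

\subsection{A trace estimate}

For $\mathbf g=(g_1,\dots,g_m)$, write
\[
V(\mathbf g):=U(g_1)\cdots U(g_m),\qquad g:=g_1\cdots g_m,\qquad |g|:=|\log g|.
\]
Iterating Lemma \ref{lem:defect}(2), we find $V(\mathbf g)T(u)=U(g)T(c(\mathbf g)u)+O(k^{-1})$ for $u$ supported near $N$. The function $c(\mathbf g)$ has modulus one and is smooth in $\mathbf g$. It equals $1$ when all $g_i=e$, and it equals $1$ on $N$ when $r_1|_N=0$.

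\begin{lemma}\label{lem:trace}
Let $a_1,\dots,a_m\in C_c^\infty(G)$ with $m\geq2$, and let $g_i$ range over $\supp a_i$. Let $K$ be a compact set near $N$ in which $\varphi_g$ has no fixed point unless $g=e$. Let $S(\mathbf g)$ be a bounded family of Toeplitz operators supported in $K$, whose principal symbols $u(\mathbf g)$ depend continuously on $\mathbf g$. Then, for every $p$,
\begin{equation}\label{eq:decay}
\big|\Tr\big(V(\mathbf g)S(\mathbf g)\big)\big|\leq C_p\,k^n(1+k|g|)^{-p}.
\end{equation}
Moreover,
\begin{equation}\label{eq:limit}
\frac1{d_k}\int_{G^m}\prod_ia_i(g_i)\,\Tr\big(V(\mathbf g)S(\mathbf g)\big)\,d\mathbf g
\longrightarrow
\int_{g=e}\prod_ia_i(g_i)\int_Nc(\mathbf g)u(\mathbf g)\,d\nu\,dg_1\cdots dg_{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose functions $s_1,\dots,s_l$ that embed $M$ in $\R^l$. For $g\neq e$, set
\[
\delta_j:=(s_j\circ\varphi_g-s_j)/|g|.
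\]
These functions are bounded in $C^\infty(M)$, and $\sum_j\delta_j^2$ has a positive lower bound on $K$. For small $g$ this follows from local freeness, and for the remaining $g$ it follows from compactness and the absence of fixed points. Thus the operators $B_j:=T\big(u\,\delta_j/\sum_i\delta_i^2\big)$ form a bounded family supported in $K$.

Near $K$, the Toeplitz operator $V^{-1}T(s_j)V-T(s_j)$ has principal symbol $|g|\delta_j$. Therefore
\[
|g|\,S=\sum_j\big(V^{-1}T(s_j)V-T(s_j)\big)B_j+k^{-1}S',
\]
with $S'$ a bounded family supported in $K$. Cyclicity of the trace gives
\[
\Tr(VS)=\frac1{k|g|}\Tr(VS''),\qquad S'':=S'+\sum_jk\,[B_j,T(s_j)].
\]
The family $S''$ is again bounded and supported in $K$. Repeating this $p$ times and using $\dim H_k=O(k^n)$ proves \eqref{eq:decay}.

For \eqref{eq:limit}, replace the variable $g_m$ by $X\in\g$, where $g=e^{X/k}$. The Jacobian is $k^{-d}$ times a bounded factor that tends to $1$. For fixed $g_1,\dots,g_{m-1}$ and $X$, we have $U(g)=e^{iF_X}$. By \eqref{eq:exp} and (T2),
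\[
(2\pi/k)^n\Tr(VS)\longrightarrow\int_Me^{if_X}\,c\,u\,\frac{\omega^n}{n!},
\]
where $c$ and $u$ are evaluated at $g=e$. The bound \eqref{eq:decay} with $p>d$ justifies dominated convergence. By Fourier inversion, the integral of this limit over $X$ is $(2\pi)^dv\int_Ncu\,d\nu$.
\end{proof}

\subsection{The Plancherel trace}

We now use essential freeness to remove the hypothesis on fixed points. Write $U(a):=\int a(g)U(g)\,dg$.

\begin{proposition}\label{prop:weyl}
Let $a,b\in C_c^\infty(G)$, and let $u\in C^\infty(M)$ be supported near $N$. Then $\|q(b)\|_2^2=O(d_k)$, and
\[
\frac1{d_k}\Tr\big(q(b)^*\,U(a)T(u)\,q(b)\big)\longrightarrow
\int_{g_1g_2g_3=e}b^*(g_1)a(g_2)b(g_3)\int_Nc(\mathbf g)\,(u\circ\varphi_{g_3})\,d\nu\,dg_1\,dg_2.
\]
\end{proposition}

\begin{proof}
We first show that, for $\theta\in C^\infty(M)$,
\begin{equation}\label{eq:HS}
\limsup_k\,d_k^{-1}\|q(b)T(\theta)\|_2^2\leq C_b\int_N|\theta|^2\,d\nu.
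\end{equation}
By local freeness, $e$ has a neighbourhood in $G$ whose other elements have no fixed points near $N$. Write $b$ as a finite sum of functions $b_i$ with $(\supp b_i)^{-1}\supp b_i$ inside this neighbourhood. With $S=T(\chi)T(\theta)$, we have
\[
\|U(b_i)S\|_2^2=\Tr\big(U(b_i^*)U(b_i)SS^*\big).
\]
Lemma \ref{lem:trace} with $m=2$ applies to each of these traces and gives \eqref{eq:HS}. The case $\theta=1$ is the first assertion.

Let $K$ be a compact set near $N$ containing the supports of all $u\circ\varphi_{g_3}$. Let $P$ be the set of points of $K$ fixed by some product $g=g_1g_2g_3\neq e$, with $g_1,g_2,g_3$ in the supports of $b^*,a,b$. It is compact, since small $g\neq e$ have no fixed points. By essential freeness, $\nu(P\cap N)=0$. Given $\varepsilon>0$, choose $0\leq\theta\leq1$ equal to $1$ near $P$, with $\int_N\theta\,d\nu<\varepsilon$.

Insert $1=T(1-\theta)+T(\theta)$ at the right end of the product under the trace. By the Cauchy--Schwarz inequality and \eqref{eq:HS}, the term with $T(\theta)$ contributes $O(\sqrt\varepsilon)$ in the limit. The other term has the form treated in Lemma \ref{lem:trace}, with $m=3$ and
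\[
S(\mathbf g)=U(g_3)^{-1}T(u)U(g_3)\,T(\chi)T(1-\theta)T(\chi).
\]
Its limit is the stated integral with an extra factor $1-\theta$, which changes the value by $O(\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

If $r_1|_N=0$, take for $u$ a cutoff equal to $1$ near $N$. The limit is then $(b^**a*b)(e)$. Replacing $U(a)T(u)$ by $q(a)$ changes the trace by $O(d_k/k)$. This proves Theorem \ref{thm:invariants}(1).

\subsection{The first anomaly}

\begin{proposition}\label{prop:first}
If an exact quantization exists, then $r_1|_N=0$.
\end{proposition}

\begin{proof}
The hypothesis implies that $q(a)q(b)-q(a*b)\to0$ for all $a,b$. By Lemma \ref{lem:defect}(2),
\[
U(g)q(b)=\int_Gb(g^{-1}h)\,U(h)\,T\big(c(g,g^{-1}h)\chi\big)\,dh+O(k^{-1}),
\]
and the integral is Lipschitz in $g$, uniformly in $k$. Also $q(a)q(b)=U(a)q(b)+O(k^{-1})$ by Proposition \ref{prop:mult}(1). Letting $a$ concentrate at $g$, we obtain
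\[
U(g)q(b)-q\big(b(g^{-1}\,\cdot\,)\big)\longrightarrow0.
\]
Hence $(U(g)U(h)-U(gh))\,q(b)\to0$.

Fix $g,h$, and let $u:=|c(g,h)-1|^2\chi^2$ for a cutoff $\chi$ with small support. Lemma \ref{lem:defect}(2) and Proposition \ref{prop:mult}(1) give $T(u)q(b)\to0$ for every $b$. Taking adjoints, we find $U(a)T(u)\to0$ for $a$ supported near $e$. Since $\|q(b)\|_2^2=O(d_k)$, the limit in Proposition \ref{prop:weyl} is zero.

Choose $a,b\geq0$ positive at $e$, and supported so close to $e$ that $\operatorname{Re}c(\mathbf g)>0$ in that limit. Since $u\geq0$, we conclude that $u|_N=0$. Thus $c(g,h)|_N=1$, and Lemma \ref{lem:defect}(2) gives $r_1|_N=0$.
\end{proof}

\section{The index}\label{sec:index}

The second obstruction lies in $K$-theory. We show that it vanishes for genuine representations and equals $I_N$ for the quantum constraints.

\subsection{Preliminaries on asymptotic representations}\label{sec:asym}

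Let $\mathcal H_k$ be closed subspaces of $\ell^2$. An \defn{asymptotic representation} is a sequence of maps $\phi_k$ from $C_c^\infty(G)$ to the compact operators on $\mathcal H_k$, with $\|\phi_k(a)\|\leq\|a\|_{L^1}$, which are linear, multiplicative and $*$-preserving up to errors tending to zero. By Proposition \ref{prop:mult}, $(q_k)$ is an asymptotic representation when $r_1|_N=0$.

Fix a free ultrafilter $\UU$ on the positive integers. Let $\Q$ be the $C^*$-algebra of bounded sequences of compact operators on $\ell^2$, modulo those tending to zero along $\UU$. An asymptotic representation defines a $*$-homomorphism $\phi\colon C^*(G)\to\Q$.

For a sequence of positive integers $m_k$, the norm ultraproduct $\mathcal M=\prod_\UU M_{m_k}(\CC)$ has $K_1(\mathcal M)=0$. Ranks identify $K_0(\mathcal M)$ with the subgroup of the ultrapower $\Z^\UU$ formed by the sequences that are $O(m_k)$. Since $\Q$ is the directed union of corners of this form, $K_0(\Q)=\Z^\UU$ and $K_1(\Q)=0$.

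The group $G$ is amenable and of type I. It is an iterated semidirect product of copies of $\R$. By Connes' Thom isomorphism \cite{Connes}, the groups $(K_0,K_1)$ of $C^*(G)$ are $(\Z,0)$ for $d$ even and $(0,\Z)$ for $d$ odd.

\subsection{Genuine representations}

\begin{lemma}\label{lem:zero}
Let $\rho$ be a unitary representation of $G$ such that $\rho(C^*(G))$ consists of compact operators. Then the induced map $K_0(C^*(G))\to\Z$ is zero.
\end{lemma}

\begin{proof}
Such a representation is a direct sum of irreducible ones, and the induced map is the sum of the corresponding maps. So we may assume that $\rho$ is irreducible.

Let $\mathfrak v$ be a minimal nonzero ideal of $\g$. It is abelian. Since $\g$ is exponential, there are two possibilities. Either $\mathfrak v\cong\R$ and $G$ acts on it by positive scalars, or $\mathfrak v\cong\CC$ and $G$ acts by the scalars $e^{t(1+i\alpha)}$, $t\in\R$, for a fixed real $\alpha$. In both cases, $\mathfrak v^*$ contains two disjoint nonempty invariant open sets. Their spectral projections for $\rho|_{\exp\mathfrak v}$ commute with $\rho$, so one of them is zero. Call the corresponding open set $\Omega$.

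The algebra $C^*(G)$ is obtained from $C_0(\mathfrak v^*)$ by successive crossed products with $\R$. The same crossed products turn the invariant ideal $C_0(\Omega)$ into an ideal $J\subset C^*(G)$, and $\rho(J)=0$. The map $K_*(C_0(\Omega))\to K_*(C_0(\mathfrak v^*))$ is onto, because the Bott class can be supported in any ball. By naturality of the Thom isomorphism, $K_0(J)\to K_0(C^*(G))$ is onto.
\end{proof}

\subsection{The index of the quantum constraints}

We deform $G$ to its Lie algebra. For $0<s\leq1$, let $G_s$ be $\g$ with the product $s^{-1}\log(e^{sX}e^{sY})$, and let $G_0=(\g,+)$. Let $\mathcal B$ be the $C^*$-algebra of this bundle of groups over $[0,1]$. It is a completion of $C_c^\infty(\g\times[0,1])$. The evaluation maps
\[
C_0(\g^*)\xleftarrow{\ \mathrm{ev}_0\ }\mathcal B\xrightarrow{\ \mathrm{ev}_1\ }C^*(G)
\]
induce isomorphisms in $K$-theory. This is a form of the Thom isomorphism; see \cite[\S4]{Nistor}.

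\begin{proof}[Proof of Theorem \ref{thm:invariants}\textup{(2)}]
For $a\in C_c^\infty(\g\times[0,1])$ and $s>0$, define $a_s\in C_c^\infty(G)$ by
\[
a_s(e^{sX})=s^{-d}a(X,s).
\]
The map $a\mapsto a_s$ is a $*$-homomorphism. The functions $a_s$ are supported in a fixed compact set and bounded in $L^1$, and $\|a_s\|'=O(1/s)$. By Proposition \ref{prop:mult}, $a\mapsto q_k(a_s)$ is a $*$-homomorphism up to $O(1/(sk))$.

Let $R_k\to\infty$ with $R_k\leq k$. The paths $s\mapsto q_k(a_s)$ then define a $*$-homomorphism
\[
\mathcal B\longrightarrow\prod\nolimits_\UU C\big([R_k/k,1],\operatorname{End}H_k\big).
\]
Projections in matrix algebras over the target lift to continuous paths of projections, and these have constant rank. So evaluation at $s=1$ and at $s=R_k/k$ give the same map $K_0(\mathcal B)\to\Z^\UU$. The first evaluation is $q\circ\mathrm{ev}_1$. We compute the second.

For small $s$, the supports of the $a_s$ shrink to $e$, and we may use a single cutoff $\chi$ for all $a$. For fixed $R$, \eqref{eq:exp} gives
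\[
q_k(a_{R/k})=T\big(\chi\cdot\hat a(Rf)\big)+o(1),\qquad
\hat a(\xi):=\int_\g a(X,0)\,e^{i\langle\xi,X\rangle}dX=\mathrm{ev}_0(a)(\xi).
\]
If $R_k$ grows slowly enough, this holds with $R=R_k$ for a countable dense set of $a$. The second evaluation is then the map
\[
x\longmapsto\big(T_k(\chi\cdot\mathrm{ev}_0(x)(R_kf))\big)_k.
\]

Represent the Bott generator of $K_0(C_0(\g^*))$ as $[\beta]-[\beta_\infty]$, where $\beta\colon\g^*\to M_r(\CC)$ is a smooth projection equal to the constant $\beta_\infty$ outside a compact set. For large $R$, the function
\[
\beta_R:=\beta_\infty+\chi\cdot(\beta(Rf)-\beta_\infty)
\]
is a smooth projection on $M$. Consider the Dirac operators twisted by $E\otimes\CC^r$ for two connections on $\CC^r$: the trivial one, and the direct sum of connections on $\im\beta_R$ and $\ker\beta_R$. They differ by a bounded operator independent of $k$. By the spectral gap in (T3), the projections onto their kernels differ by $O(k^{-1/2})$. Hence $T_k(\beta_R)$ is within $O(k^{-1/2})$ of the projection onto the kernel of the Dirac operator twisted by $E\otimes\im\beta_R$.

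If $R_k$ grows slowly enough, this approximation and the dimension formula in (T3) apply with $R=R_k$. The Bott generator is therefore sent to the sequence
\[
\int_M\big(\ch(\beta_{R_k})-\ch(\beta_\infty)\big)\ch(L^k\otimes E)\Td(M).
\]
Up to sign, $\ch(\beta)-\ch(\beta_\infty)$ is the compactly supported class of integral one on $\g^*$. Its pullback is Poincar\'e dual to $N$, so the integral is $\pm I_N(k)$.
\end{proof}

Suppose that an exact quantization $(\rho_k)$ exists. Then $r_1|_N=0$ by Proposition \ref{prop:first}, and $(q_k)$ and $(\rho_k)$ define the same homomorphism to $\Q$. For $d$ even, Lemma \ref{lem:zero} and Theorem \ref{thm:invariants}(2) show that $I_N(k)=0$ for infinitely many $k$, so $I_N=0$. For $d$ odd, $I_N=0$ for degree reasons. The two conditions in Theorem \ref{thm:main} are therefore necessary.

\section{Exact quantization}\label{sec:exact}

It remains to prove that the two conditions are sufficient. We show that asymptotic representations with the Plancherel trace and index zero are unique up to conjugation, and then exhibit a genuine one.

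\subsection{Uniqueness}

We use the following special case of \cite[Corollary 3]{HW}. A $*$-homomorphism is \defn{full} if the image of every nonzero element generates the target as a closed ideal.

\begin{theorem}[Hua--White]\label{thm:HW}
Let $A$ be a separable unital nuclear $C^*$-algebra satisfying the universal coefficient theorem. Let $\mathcal M=\prod_\UU M_{m_k}(\CC)$, with its normalized trace $\operatorname{tr}$. Let $\phi,\psi\colon A\to\mathcal M$ be full unital $*$-homomorphisms with $\operatorname{tr}\circ\phi=\operatorname{tr}\circ\psi$. Suppose that they induce the same maps on $K_0$ and on $K_0(\,\cdot\,;\Z/m)$ for all $m\geq2$. Then $\phi$ and $\psi$ are conjugate by a unitary of $\mathcal M$.
\end{theorem}

Separable type I algebras satisfy the hypotheses on $A$ after adjoining a unit. If $\operatorname{tr}\circ\phi$ is faithful, then $\phi$ is full. Indeed, a positive element of $\mathcal M$ with positive trace dominates a multiple of a projection with positive trace, and such a projection generates $\mathcal M$ as an ideal.

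The theorem does not apply directly to $C^*(G)$, whose Plancherel trace is infinite. We apply it to hereditary subalgebras. Fix a countable set $\mathcal S\subset C_c^\infty(G)$ which is dense in $L^1(G)$ and contains an approximate unit of $C^*(G)$ consisting of positive contractions. We say that an asymptotic representation satisfies the \defn{Weyl law} if \eqref{eq:weyl} holds for it, for all $a,b\in\mathcal S$.

\begin{proposition}\label{prop:unique}
Let $(\phi_k)$ and $(\psi_k)$ be asymptotic representations on spaces $\mathcal H_k$ with $\dim\mathcal H_k/d_k\to\infty$. Suppose that both satisfy the Weyl law and that, for every $\UU$, both induce the zero map on $K_0(C^*(G))$. Then there are unitaries $w_k$ on $\mathcal H_k$ such that
\[
\|w_k\psi_k(a)w_k^*-\phi_k(a)\|\longrightarrow0\qquad\text{for all }a\in C_c^\infty(G).
\]
\end{proposition}

\begin{proof}
Fix $\UU$, an element $b\in\mathcal S$ of the approximate unit, and $\varepsilon>0$. Let $D$ be the hereditary subalgebra of $C^*(G)$ generated by $(b-\varepsilon)_+$. It is separable and of type I. We show that $\phi|_D$ and $\psi|_D$ are conjugate.

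\emph{Step 1: a common corner.} Let $p_k$ be the spectral projection of $\operatorname{Re}\phi_k(b)$ for $[\varepsilon,\infty)$. Since $\|\phi_k(b)\|_2^2=O(d_k)$, it has rank $O(d_k)$. Its class $p\in\Q$ satisfies $\phi(D)\subset p\Q p$. Define $p_k'$ in the same way for $\psi_k$.

Choose $\Lambda$ so that both ranks are at most $m_k/2$ for large $k$, where $m_k:=\lceil\Lambda d_k\rceil$. Enlarge $p_k$ and $p_k'$ to projections of rank $m_k$ on $\mathcal H_k$. After conjugating $\psi_k$, we may assume that the enlarged projections coincide. Both $\phi$ and $\psi$ then map $D$ into a corner $\mathcal M=\prod_\UU M_{m_k}(\CC)$ of $\Q$. Adjoin a new unit to $D$, and extend them to unital maps $\phi^+,\psi^+\colon D^+\to\mathcal M$.

\emph{Step 2: traces.} Let $\lambda$ be the left regular representation. For $x\in C^*(G)$ and any sequence $(x_k)$ representing $\phi(x)$,
\[
\lim_\UU\,d_k^{-1}\Tr\big(\phi_k(b)^*x_k\phi_k(b)\big)=\langle\lambda(x)b,b\rangle_{L^2(G)}.
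\]
Indeed, the left side is a well-defined bounded functional of $x$, and the two sides agree on $\mathcal S$.

Every $y\in D$ can be written as $y=bxb$ with $x=h(b)\,y\,h(b)\in D$, where $h$ is continuous, $h(0)=0$, and $h(t)=1/t$ for $t\geq\varepsilon$. Choose $x_k\in M_{m_k}(\CC)$. The operators $\phi_k(b)^*x_k\phi_k(b)$ represent $\phi(y)$ and have rank at most $m_k$. Two representing sequences of rank $O(m_k)$ have the same normalized trace in the limit. The same reasoning applies to $\psi$, so
\[
\operatorname{tr}\phi(y)=\Lambda^{-1}\langle\lambda(x)b,b\rangle=\operatorname{tr}\psi(y).
\]

This trace is faithful on $D$. If $y\geq0$ has trace zero, then $x\geq0$ and $\lambda(x^{1/2})b=0$ in $L^2(G)$. Since $\lambda(x^{1/2})$ commutes with right convolutions, $\lambda(x^{1/2}b)=0$. As $G$ is amenable, $\lambda$ is faithful, and so $y=0$. Moreover, $\phi^+$ and $\psi^+$ contain the character $D^+\to\CC$ on a projection of trace at least $1/2$. The trace is therefore faithful on $D^+$, and both maps are full.

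\emph{Step 3: $K$-theory.} The $K$-groups of $C^*(G)$, $\mathcal M$ and $\Q$ are torsion-free. For each of these algebras, $K_0(\,\cdot\,;\Z/m)$ is thus $K_0/mK_0$. It follows that $\phi$ and $\psi$, as maps to $\Q$, vanish on $K_0$ with integer and with finite coefficients. So do their restrictions to $D$.

By \S\ref{sec:asym}, the map $K_0(\mathcal M)\to K_0(\Q)$ is injective and remains so modulo $m$. Hence the two maps $D\to\mathcal M$ also vanish on these groups. Since $\phi^+$ and $\psi^+$ are unital, they agree on the corresponding groups of $D^+$.

\emph{Step 4: conclusion.} By Theorem \ref{thm:HW}, $\phi|_D$ and $\psi|_D$ are conjugate by a unitary of $\mathcal M$. Lift it to a sequence of unitary matrices, and extend these by the identity to $\mathcal H_k$. Any finite subset of $C^*(G)$ lies arbitrarily close to $D$ for suitable $b$ and $\varepsilon$. So, for every finite $\mathcal F\subset\mathcal S$, the sequence
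\[
\inf_w\max_{a\in\mathcal F}\|w\psi_k(a)w^*-\phi_k(a)\|,
\]
with $w$ ranging over the unitaries of $\mathcal H_k$, tends to zero along $\UU$. As $\UU$ is arbitrary, it tends to zero. Letting $\mathcal F$ exhaust $\mathcal S$ slowly gives unitaries $w_k$ that work for all $a\in\mathcal S$. By density, they work for all $a$.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem:exist}
There is a sequence $(\rho_k)$ of finite direct sums of irreducible unitary representations of $G$ which satisfies the Weyl law, with $\rho_k(C^*(G))$ consisting of compact operators. If $G$ is abelian, one may take $\dim\rho_k=o(k^n)$.
\end{lemma}

\begin{proof}
Since $G$ is unimodular and of type I, it has a Plancherel measure $\mu$ \cite[18.8]{Dix}. For almost every $\pi$, all the operators $\pi(b)$ with $b\in\mathcal S$ are Hilbert--Schmidt, so $\pi(C^*(G))$ consists of compact operators. For $y$ of the form $b^**b$ or $b^**a*b$ with $a,b\in\mathcal S$, we have the absolutely convergent integral
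\[
y(e)=\int_{\widehat G}\Tr\pi(y)\,d\mu(\pi).
\]
Enumerate these elements as $y_1,y_2,\dots$. The vector $(y_1(e),\dots,y_j(e))$ lies in the closed convex cone spanned by the vectors $(\Tr\pi(y_1),\dots,\Tr\pi(y_j))$, with $\pi$ as above. Approximate it by a combination with positive rational coefficients. This gives a finite direct sum $\sigma_j$ of such $\pi$ and a positive integer $l_j$ with
\[
\big|l_j^{-1}\Tr\sigma_j(y_i)-y_i(e)\big|<1/j\qquad(i\leq j).
\]
Let $\rho_k$ be the sum of $\lfloor d_k/l_j\rfloor$ copies of $\sigma_j$, where $j=j(k)$ tends to infinity so slowly that $l_j=o(d_k)$. Then $(\rho_k)$ satisfies the Weyl law. If $G$ is abelian, each $\sigma_j$ is finite-dimensional. Since $d_k=o(k^n)$, we get $\dim\rho_k=o(k^n)$ when $j(k)$ grows slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity was shown at the end of \S\ref{sec:index}. Suppose that $r_1|_N=0$ and $I_N=0$. By Theorem \ref{thm:invariants}, $(q_k)$ satisfies the Weyl law and vanishes on $K_0(C^*(G))$. Realize the representations $\rho_k$ of Lemma \ref{lem:exist} on closed subspaces of $H_k\oplus\ell^2$. They satisfy the Weyl law, and they vanish on $K_0(C^*(G))$ by Lemma \ref{lem:zero}. Proposition \ref{prop:unique} gives unitaries $w_k$ such that $w_k\rho_kw_k^*$ is an exact quantization.
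\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commuting}]
The class dual to $N$ is pulled back from $H^d(\R^d)=0$, so $I_N=0$. Realize the representation $\rho_k$ of Lemma \ref{lem:exist} on a subspace of $H_k$. On the orthogonal complement, let $\R^d$ act by a character of frequency $\xi_k$ with $|\xi_k|=k$. This changes $\rho_k(a)$ by $O(k^{-\infty})$ and preserves the Weyl law. Apply Proposition \ref{prop:unique} with $\mathcal H_k=H_k$. We obtain an exact quantization $\rho_k(X)=e^{ikF_X'}$ on $H_k$, with commuting self-adjoint operators $F_X'$.

By the Weyl law, the counting measures of the joint spectrum of $kF'$, divided by $d_k$, converge vaguely to $(2\pi)^{-d}d\xi$. This is the stated formula for $\rank\Pi_{k,R}$.

Fix $R$ and write $\Pi=\Pi_{k,R}$. Choose $a\in C_c^\infty(\R^d)$ whose Fourier transform has no zero on the closed ball of radius $R$. On the range of $\Pi$, the operator $\rho(a)^*$ has a uniformly bounded inverse. Set $W:=q(a)^*(\rho(a)^*)^{-1}\Pi$, so that $W-\Pi\to0$. Taking adjoints in Proposition \ref{prop:mult}(2) gives
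\[
ikF_Y\,q(a)^*=q(Ya)^*+O(k^{-1})=\rho(Ya)^*+o(1)=ikF_Y'\,\rho(a)^*+o(1).
\]
Hence $kF_YW-kF_Y'\Pi\to0$. Since $kF_Y'\Pi$ is bounded, the same holds with $W$ replaced by the isometry $W(W^*W)^{-1/2}$ on the range of $\Pi$. This isometry extends to a unitary $w$ of $H_k$ with $\|w-1\|\to0$. After replacing $F'$ by $wF'w^*$, we have $k(F_Y-F_Y')\Pi_{k,R}\to0$. Letting $R=R(k)$ tend to infinity slowly gives one choice of $F'$ for all $R$.
\end{proof}

\subsection{Examples}

The first two examples show that a formal anomaly may or may not be a true obstruction. The third shows that nonabelian constraint systems occur.

\begin{example}\label{ex:main}\
\begin{enumerate}
\item \emph{An anomaly that cannot be removed.} Let $T^2=\R^2/\Z^2$, with coordinates $x,y$ and a prequantum line bundle $L_0$ of degree one. For the Toeplitz star product of the flat torus at level $k$, the local coordinates have commutator $\kappa/k$ to all orders, where $\kappa\neq0$ is a constant. Take
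\[
M=(T^2)^3\times S^2\times S^2,
\]
with $L$ of degree one on each factor. Let $E=L_0^{-1}\boxtimes\mathcal O\boxtimes L_0$, pulled back from $(T^2)^3$, so that the three tori are quantized at levels $k-1$, $k$ and $k+1$. Consider the $\R/\Z$-valued functions
\[
f_1=x_1+x_2+x_3+h_1,\qquad f_2=y_1-2y_2+y_3+h_2,
\]
where $h_j$ is a multiple of the height function on the $j$th sphere. They Poisson commute, and their flows on $(T^2)^3$ are periodic. Choose $h_j$ to generate an irrational rotation during one period. Lift $f_1,f_2$ to real functions near their common zero set $N$, and extend these to $M$. This is an essentially free constraint system with $\g=\R^2$.

For $F_j=T(f_j)$, the symbol of $ik[F_1,F_2]$ near $N$ is
\[
ik\kappa\Big(\frac1{k-1}-\frac2k+\frac1{k+1}\Big)=\frac{2i\kappa}{k^2-1}.
\]
Thus $r_1=0$, and $r_2=2i\kappa$ is a nonzero constant. Adding terms $k^{-2}u_j+O(k^{-3})$ to the symbols changes $r_2$ by $\{f_1,u_2\}-\{f_2,u_1\}$, which has mean zero on $N$. No such correction closes the constraints. The class dual to $N$ is $df_1\wedge df_2$, so
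\[
\pm I_N(k)=(k+1)^2\big(k(k+1)-2(k-1)(k+1)+(k-1)k\big)=2(k+1)^2.
\]
By Theorem \ref{thm:main}, there is no exact quantization.

\item \emph{The same anomaly, removed.} Multiply $M$ by another copy of $T^2\times S^2$, and add the constraint $f_3=x_4+h_3$, with $h_3$ chosen in the same way. The symbol of $[F_1,F_2]$ is unchanged, and the other commutators have zero symbol near $N$. The formal obstruction persists, by the same argument. But now $d=3$, so $I_N=0$, and Theorem \ref{thm:main} provides an exact quantization.

\item \emph{Nonabelian gauge groups.} Let $W=\Gamma\backslash G$ be a nilmanifold with a rational symplectic form, such as the Kodaira--Thurston manifold. The diagonal of $W\times\overline W$ has a neighbourhood modelled on $T^*(\Gamma\backslash G)$, which carries a moment map to $\g^*$. Choose a faithful representation $\Gamma\to\operatorname{Sp}(2l,\Z)$. Let $M$ be the associated flat $T^{2l}$-bundle, pulled back to $W\times\overline W$ from the first factor. The sum of the base and fibre forms is symplectic, and it is prequantizable after rescaling. The part of $M$ over the diagonal is $N=\Gamma\backslash(G\times T^{2l})$. It is an essentially free constraint system, since a nontrivial automorphism of a torus has a null fixed-point set.
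\end{enumerate}
\end{example}

\end{document}
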